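\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\Lst}{\mathcal{L}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\CCF}{\textsc{$\C$-Coalition Formation}}
\newcommand{\CCFw}{\textsc{Weighted $\C$-Coalition Formation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\title{Short Proofs for Forming Coalitions of Bounded Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that some agents must be divided into teams of at most $\C$ members, and that each pair of agents gains a known amount from being teammates. Fioravantes, Gahlawat and Melissinos showed that a best division can be found in time $(\tw\,\C)^{\bO(\tw)}n^{\bO(1)}$, where $\tw$ is the treewidth of the underlying graph.

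We give a short proof of this theorem. The algorithm repeats a single operation on lists of edge sets, and its correctness follows from one exchange argument. It needs no nice tree-decomposition and no recurrence. We also give a short version of the reduction from $3$-SAT that accompanies the theorem.
\end{abstract}

\section{Introduction}

In an additively separable hedonic game~\cite{BJ02}, agents are split into coalitions, and each agent receives the sum of its valuations of the other members of its coalition. Symmetric valuations are described by an edge-weighted graph. When the weights are non-negative, maximizing the total utility is interesting only if the coalitions cannot be too large. Bounding their size by $\C$ gives the \CCFw{} problem, whose unit-weight case is called \CCF~\cite{LAH23,FGM25}.

The same problem appears elsewhere as that of deleting edges so that only small components remain. Lukes~\cite{L74} solved it on weighted trees. For unweighted graphs, Enright and Meeks~\cite{EM18} showed that it is \textsf{NP}-hard for each fixed $\C\geq 3$, and gave an algorithm with running time $\bO((\tw\,\C)^{2\tw}n)$. The main theorem of Fioravantes, Gahlawat and Melissinos~\cite{FGM25} is a bound of the same form for the weighted problem. They also show that the problem is \textsf{W}$[1]$-hard when parameterized by tree-depth alone. Gaikwad, Maity and Leeja~R~\cite{GML26} have given a short proof of that hardness result, so we do not revisit it.

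\subsection*{Our contribution}

Our main aim is a simpler proof of the following theorem.

\begin{restatable}{theorem}{thmTw}\label{thm:tw}
An optimal solution to \CCFw{} on an $n$-vertex graph of treewidth $\tw$ can be computed in time $(\tw\,\C)^{\bO(\tw)}n^{\bO(1)}$.
\end{restatable}

This is Theorem~1.1 of~\cite{FGM25}. The algorithms of~\cite{EM18,FGM25} work on a nice tree-decomposition. For each kind of node they give a rule for deriving its states from those of its children, and each rule has its own correctness proof. In~\cite{FGM25}, for instance, coalitions receive colors, the colors are recycled at forget nodes, and both sizes and weights are corrected for double counting at join nodes.

We avoid all of these rules. We split the \emph{edges} of the graph into disjoint pieces, and a partial solution is a subset of a piece. Two partial solutions are then combined by taking their union, in which nothing is counted twice and no colors have to agree. The state of the union is read off its connected components. The only thing to check is that partial solutions with the same state are interchangeable (Lemma~\ref{lem:exchange}). The algorithm is correct in whatever order the pieces are combined, and the tree-decomposition enters only in the bound on the running time.

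The ingredients are classical. The state, a partition of a separator together with component sizes, is essentially that of~\cite{EM18,FGM25}. Keeping one best partial solution per class, as~\cite{FGM25} also does, is the method of Bern, Lawler and Wong~\cite{BLW87}. Our invariant is of the kind used with representative sets~\cite{BCKN15,FLPS16}. The order in which we combine pieces is the passage from a tree-decomposition to a branch-decomposition due to Robertson and Seymour~\cite{RS91}. What we add is an arrangement of these ideas in which the case analysis disappears.

In~\cite[Theorem~1.4]{FGM25}, the algorithm is complemented by a lower bound: under the Exponential Time Hypothesis (ETH), the unweighted problem cannot be solved in time $(\C\,\vc)^{o(\vc+\C)}n^{\bO(1)}$, where $\vc$ is the vertex cover number. Recent preprints report that the ETH has been refuted (see~\cite{FS26,MIT26}), which would make that statement vacuous. The reduction behind it is meaningful in either case, and we give a short proof of it in the following form.

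\begin{restatable}{theorem}{thmVc}\label{thm:vc}
Given a $3$-SAT formula with $m\geq 2$ clauses, one can compute in polynomial time an unweighted graph $G$ with $\vc(G)=\bO(m/\log m)$, a capacity $\C=\bO(\sqrt m)$ and an integer $\tau$, such that the formula is satisfiable if and only if $G$ has a $\C$-partition of value at least $\tau$.
\end{restatable}

On these instances $(\C\,\vc)^{o(\vc+\C)}n^{\bO(1)}=2^{o(m)}$, a running time for $3$-SAT that the ETH excludes~\cite{IPZ01}. So Theorem~\ref{thm:vc} implies the lower bound as stated in~\cite{FGM25}. We follow the encoding of truth assignments used there, but replace its five lemmas on optimal partitions by one lemma and one count.

\section{Preliminaries}

\subsection{Problem Formulation}

Graphs are finite, simple and undirected, and logarithms are binary. An instance of \CCFw{} is a graph $G=(V,E)$ on $n$ vertices, a weight function $w:E\to\mathbb{N}$ and a capacity $\C\geq 1$. For $F\subseteq E$ we write $w(F)=\sum_{e\in F}w(e)$. A \emph{$\C$-partition} is a partition $\Par$ of $V$ into sets of size at most $\C$, called \emph{coalitions}. Its \emph{value} is $w(E(\Par))$, where $E(\Par)$ is the set of edges whose ends lie in the same coalition. The task is to find an \emph{optimal} $\C$-partition, that is, one of maximum value. We count an addition or comparison of weights as one step; in the bit model, the running time gains a factor polynomial in their length.

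The \emph{components} of a set $F\subseteq E$ are the vertex sets of the connected components of $(V,F)$, singletons included. We call $F$ \emph{feasible} if all its components have size at most $\C$. Every subset of a feasible set is feasible.

\begin{observation}\label{obs:edges}
The components of a feasible set of maximum weight form an optimal $\C$-partition.
\end{observation}

\begin{proof}
Let $F$ be such a set. Its components form a $\C$-partition of value at least $w(F)$, as the weights are non-negative. For any $\C$-partition $\Par$, the set $E(\Par)$ is feasible, so $\Par$ has value at most $w(F)$.
\end{proof}

\subsection{Structural parameters}

A \emph{vertex cover} of $G$ is a set of vertices meeting every edge, and $\vc(G)$ is the least size of one. A \emph{tree-decomposition} of $G$ is a tree $T$ with a \emph{bag} $B_t\subseteq V$ at each node $t$, such that each edge has both ends in some bag, and the nodes whose bags contain any given vertex form a non-empty subtree. Its \emph{width} is $\max_t|B_t|-1$, and the \emph{treewidth} $\tw$ of $G$ is the least possible width. The only outside result we need supplies a decomposition when none is given.

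\begin{proposition}[Korhonen~\cite{K21}]\label{prop:decomp}
A tree-decomposition of $G$ of width at most $2\tw+1$ can be computed in time $2^{\bO(\tw)}n^{\bO(1)}$.
\end{proposition}

\section{Bounded Treewidth or Vertex Cover Number}

We prove Theorem~\ref{thm:tw} first and Theorem~\ref{thm:vc} second. The two proofs are independent.

\subsection{The algorithm for the parameter $\tw+\C$}

The \emph{trace} of $F\subseteq E$ on $W\subseteq V$ is the set of pairs
\[
\bigl\{\,(K\cap W,\ |K|)\ :\ K\text{ is a component of }F\text{ that meets }W\,\bigr\}.
\]

\begin{lemma}\label{lem:exchange}
Let $F$ and $F'$ be feasible sets with the same trace on $W$, and let $R\subseteq E$ consist of edges with both ends in $W$. If $F\cup R$ is feasible, then so is $F'\cup R$.
\end{lemma}

\begin{proof}
When an edge $xy$ with $x,y\in W$ is added to an edge set, the new trace is determined by the old one. Indeed, let $(X,a)$ and $(Y,b)$ be the pairs with $x\in X$ and $y\in Y$. If $X=Y$ nothing changes, and otherwise the two pairs are replaced by $(X\cup Y,a+b)$. Adding the edges of $R$ one by one, we see that $F\cup R$ and $F'\cup R$ have the same trace on $W$. Hence each component of $F'\cup R$ that meets $W$ has size at most $\C$. Every other component contains no end of an edge of $R$, and so is a component of the feasible set $F'$.
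\end{proof}

\thmTw*

\begin{proof}
We may assume that $E\neq\emptyset$ and $2\leq\C\leq n$, as the other cases are trivial. By Observation~\ref{obs:edges}, it suffices to find a feasible set of maximum weight. For $A\subseteq E$, let $W(A)$ be the set of ends of the edges in $E\setminus A$.

\medskip
\noindent\textbf{The algorithm.}
We maintain a partition of $E$ into \emph{pieces} and, for each piece $A$, a list $\Lst(A)$ of feasible subsets of $A$. At the start each edge $e$ forms its own piece, with list $\{\emptyset,\{e\}\}$. We repeat the following step until one piece remains.
\begin{quote}
\emph{Merge.} Replace two pieces $A_1,A_2$ by $A=A_1\cup A_2$. Among the feasible unions $F_1\cup F_2$ with $F_1\in\Lst(A_1)$ and $F_2\in\Lst(A_2)$, keep one of maximum weight for each trace on $W(A)$ that occurs. The kept sets form $\Lst(A)$.
\end{quote}

\noindent\textbf{Correctness.}
Whatever the order of the merges, we claim that at all times
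\[
\text{some maximum-weight feasible set $F^*$ has $F^*\cap A\in\Lst(A)$ for every piece $A$.}
\]
This is clear at the start. Suppose that it holds just before a merge that creates $A$. Then $F=F^*\cap A$ is one of the feasible unions considered. So $\Lst(A)$ contains a set $F'$ with the same trace on $W(A)$ and with $w(F')\geq w(F)$. By Lemma~\ref{lem:exchange} with $R=F^*\setminus A$, the set $F'\cup R$ is feasible. It weighs at least as much as $F^*$, meets $A$ in $F'$, and agrees with $F^*$ on all other pieces. Taking it as the new $F^*$ proves the claim.

At the end the only piece is $E$, so a heaviest member of $\Lst(E)$ is a feasible set of maximum weight.

\medskip
\noindent\textbf{Running time.}
Use Proposition~\ref{prop:decomp} to obtain a tree-decomposition $T$ of width $k\leq 2\tw+1$, and root it anywhere. Assign each edge of $G$ to one node whose bag contains both its ends, and place the corresponding piece at that node. Now visit the nodes bottom-up. At each node, merge the pieces placed there two at a time, and pass the resulting piece, if there is one, to the parent.

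Let $A$ be a piece created at a node $t$. For each connected component of $T-t$, the edges assigned to its nodes lie either all in $A$ or all outside $A$. The edges at a vertex $x\notin B_t$ are all assigned within one such component, since the nodes whose bags contain $x$ form a subtree avoiding $t$. Thus a vertex of $W(A)\setminus B_t$ meets no edge of $A$, and is a singleton component of every $F\subseteq A$.

The trace of $F\subseteq A$ on $W(A)$ is therefore determined by giving, for each vertex of $W(A)\cap B_t$, the size of its component and the first vertex of $B_t$ in that component (in a fixed order of $V$). Hence every list has at most
\[
q=\bigl((k+1)\,\C\bigr)^{k+1}
\]
members. There are $|E|-1$ merges. Each forms at most $q^2$ unions, computes their components and weights, and sorts them by trace. This takes time $q^2n^{\bO(1)}$ in all. Together with computing and traversing $T$, the total is $(\tw\,\C)^{\bO(\tw)}n^{\bO(1)}$.
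\end{proof}

\subsection{The reduction for the vertex cover number}

We turn to Theorem~\ref{thm:vc}. We describe the graph, explain the idea, and establish one property of its optimal partitions before giving the proof.

\medskip
\noindent\textbf{The construction.}
Take a $3$-SAT formula with $m$ non-empty clauses. As in~\cite{T84}, replace each occurrence of a variable by a new variable, and link the copies of each repeated variable by a cycle of implications. The resulting formula $\phi$ is satisfiable exactly when the original one is, and it has $N$ variables, where $m\leq N\leq 3m$. Each variable lies in at most three clauses, and each clause has at most three literals, on distinct variables. Set
\[
s=\lceil\sqrt N\,\rceil,\qquad g=\lceil \tfrac14\log N\rceil,\qquad d=8s,\qquad \C=4d+1 .
\]

A variable shares a clause with at most six others. So we can greedily split the variables into seven classes, none containing two variables of the same clause. Cut the classes into at most $N/s+7\leq s+7$ \emph{blocks} in total, each of size at most $s$. Cut the blocks into at most $N/g+s+7$ non-empty \emph{groups} in total, each of size at most $g$. Order each group, and let $p(x)\in\{1,\dots,g\}$ be the position of the variable $x$ in its group.

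Let $\psi$ be $\phi$ together with four copies of the tautology $x\lor\neg x$ for each variable $x$, and let $M$ be its number of clauses, counting copies separately. The graph $G$ is built as follows.
\begin{itemize}
\item Each group is a vertex, and so is each clause of $\psi$.
\item For each block $Z$ and each $\sigma\in\{0,1\}^g$ there is a vertex $a_{Z,\sigma}$, called an \emph{anchor of $Z$}, with $3d$ pendant leaves of its own.
\item For each literal of a clause $c$ of $\psi$, say on a variable $x$ in the block $Z$, we join $c$ to the group of $x$. We also join $c$ to every $a_{Z,\sigma}$ such that the value $x=\sigma_{p(x)}$ makes this literal true.
\end{itemize}
Let $U$ be the set of anchors, and put $\tau=3d|U|+2M$. At most $7s$ clauses of $\psi$ contain a variable of any given block. In particular, an anchor has at most $d$ neighbors besides its own leaves.

\medskip
\noindent\textbf{High-level idea.}
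As in~\cite{FGM25}, a group chooses values for its variables by joining an anchor of its block. A clause then earns two edges by joining a group whose choice satisfies it. The leaves keep the anchors apart, much like the large attached sets in~\cite{FGM25,GML26}. The tautologies ensure that a group which joins no anchor of its block loses more edges than it can gain.

\medskip
\noindent\textbf{A property of optimal $\C$-partitions of $G$.}

\begin{lemma}\label{lem:anchors}
In an optimal $\C$-partition of $G$, no coalition contains two anchors.
\end{lemma}

\begin{proof}
A coalition with two anchors has at most $4d-1$ other vertices, so one of the two has at most $2d-1$ of its own leaves with it. Move that anchor and all its $3d$ leaves to a new coalition. This gains at least $d+1$ edges and loses at most $d$, contradicting optimality.
\end{proof}

\thmVc*

\begin{proof}
The construction takes polynomial time, and $\C=\bO(\sqrt m)$. The groups and the anchors form a vertex cover of size at most
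\[
N/g+(s+7)(1+2^g)=\bO(N/\log N+N^{3/4})=\bO(m/\log m).
\]

Suppose that $\phi$ has a satisfying assignment, which then also satisfies $\psi$. Start one coalition for each anchor and its leaves. Put each group of each block $Z$ with an anchor $a_{Z,\sigma}$ such that $\sigma_{p(x)}$ is the value of $x$ for all $x$ in the group. Put each clause of $\psi$ with the group of a variable that satisfies it. The clause is adjacent to both that group and the anchor of its coalition, so the value is at least $\tau$. Every coalition has size at most $1+3d+s+7s=\C$.

Conversely, suppose that an optimal $\C$-partition has value at least $\tau$. The \emph{score} of a clause is the number of its neighbors in its coalition. Apart from the $3d|U|$ edges between anchors and their leaves, every edge has exactly one end at a clause. So the scores sum to at least $2M$. Call a variable \emph{misplaced} if the coalition of its group contains no anchor of its block, and let $r$ be the number of misplaced variables. By Lemma~\ref{lem:anchors}, each coalition has at most one anchor, which gives two bounds.
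\begin{itemize}
\item A tautology $x\lor\neg x$ is adjacent only to the group of $x$ and the anchors of its block. It scores at most $2$, and at most $1$ if $x$ is misplaced.
\item The variables of a clause $c$ of $\phi$ lie in distinct blocks. Among those that are not misplaced, at most one can therefore have its group in the coalition of $c$. So $c$ scores at most $2$ plus the number of its misplaced variables.
\end{itemize}
Each variable lies in four tautologies and in at most three clauses of $\phi$. The scores thus sum to at most $2M-4r+3r$. It follows that $r=0$ and that every clause scores exactly $2$.

Give each variable $x$ the value $\sigma_{p(x)}$, where $a_{Z,\sigma}$ is the anchor in the coalition of its group; since $r=0$, the block $Z$ contains $x$. A clause $c$ of $\phi$ scores $2$, so its coalition contains the group of one of its variables $x$, and $c$ is adjacent to the anchor $a_{Z,\sigma}$ of that coalition. As $x$ is the only variable of $c$ in $Z$, this adjacency means that the value of $x$ satisfies $c$. Hence $\phi$ is satisfiable.
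\end{proof}

\section{Conclusion}

Once partial solutions are taken to be subsets of disjoint sets of edges, the treewidth algorithm for \CCFw{} reduces to one merging step and one exchange lemma. Since the algorithm is exact for every order of merges, the order may also be chosen heuristically, and only the running time is affected. We have not improved the bound itself. In particular, our arguments do not settle the question raised in~\cite{FGM25} of whether time $\C^{\bO(\tw)}n^{\bO(1)}$ is achievable.

\end{document}
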